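\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Vc}{\mathcal{V}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Dynamical dilaton black holes with multiple Liouville potentials and gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Einstein--Maxwell--dilaton theory with $M$ Liouville potentials and $N$ gauge fields is solved in every dimension $D\geq4$ for a Robinson--Trautman ansatz with a logarithmic dilaton. No symmetry is assumed. For closed transverse spaces the solutions form four families, one of which is static and contains the black hole found by Lim. At Lifshitz exponent $z=2$, the mass and charges of that black hole can be replaced by arbitrary solutions of the heat equation, without adding matter. This gives an infinite-dimensional family of exact, inhomogeneous, time-dependent Lifshitz black holes for arbitrary $M$ and $N$. They relax to the static solution, and they obey a Penrose inequality and a second law. In the other two families the transverse space either changes by a scale factor or follows a Ricci-type flow.
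\end{abstract}

\section{Introduction}\label{intro}

Black holes that are neither asymptotically flat nor asymptotically Anti-de Sitter are widely used as models of non-relativistic matter at finite temperature. The basic example is a black hole in the Lifshitz spacetime \cite{KLM},
\begin{align}
 \dif s^2=-\frac{r^{2z}}{L^2}\dif t^2+\frac{L^2}{r^2}\dif r^2+r^2\dif\vec x^{\,2},\label{Lif}
\end{align}
whose exponent $z$ sets the relative scaling of time and space.

Many exact solutions of this kind belong to Einstein--Maxwell--dilaton (EMd) theories. Taylor \cite{Taylor} found the planar Lifshitz black hole, and Tarrio and Vandoren \cite{TV} added charge and a spherical horizon. Hyperscaling violation was included in \cite{AOY,PSV}. A parallel line of work concerns dilaton black holes with Liouville potentials \cite{CHM,CJS}. Lim \cite{Lim} brought the two together in one solution with $M$ potentials and $N$ gauge fields, and related solutions with non-linear electrodynamics have appeared recently \cite{Stetsko}. All of these are static and depend on finitely many constants.

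Less is known away from equilibrium. Lifshitz--Vaidya metrics \cite{KKT} need an external null fluid. Relaxation within the EMd theory has been studied numerically, both non-linearly \cite{GJSV} and through quasinormal modes \cite{AP}. In four-dimensional vacuum gravity, exact relaxation is described by the Robinson--Trautman metrics \cite{RT,Chrusciel}. For $D>4$, however, the vacuum and Einstein--Maxwell black holes of that class are static \cite{PO,OPZ}, although radiating ones exist with a $D/2$-form field \cite{OPZ2}.

Two older results in string theory are the closest to the present work. G\"uven and Y\"or\"uk \cite{GY} analysed the Robinson--Trautman class for $D=4$ with one gauge field and no potential. They found that the string value of the dilaton coupling is special, and in one of their subcases the mass and charge obey heat equations on an evolving surface. Tseytlin \cite{Tseytlin} showed that string backgrounds with a covariantly constant null vector are generated by renormalisation group flows of the transverse metric, which at lowest order are Ricci flows. Neither work contains the fields that support Lifshitz asymptotics.

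In this paper we keep the action and the dilaton profile of \cite{Lim}, drop staticity and all spatial symmetry, and determine every solution of the resulting Robinson--Trautman ansatz (Theorem~\ref{main}). The simplest new solution is
\begin{align}
 \dif s^2=-\left(\frac{r^4}{L^2}-\frac{\mu(v,\vec x)}{r^{D-4}}\right)\dif v^2+2r\,\dif v\,\dif r+r^2\dif\vec x^{\,2},
 \qquad (D-2)\,\partial_v\mu=\Delta\mu,\label{simple}
\end{align}
with the same dilaton and gauge field as Taylor's $z=2$ black brane. The construction works for any $M$ and $N$, for curved horizons, and for the charges as well as the mass. We know of no earlier exact Lifshitz black hole in these models that is both inhomogeneous and time-dependent. The theorem also shows that, within the ansatz, the mass and charges can be inhomogeneous only for the dilaton profile belonging to $z=2$.

Sec.~\ref{solution} contains the derivation. Horizons, relaxation and the Penrose inequality are treated in Sec.~\ref{physical}, and thermodynamics in Sec.~\ref{thermo}. Sec.~\ref{conclusion} summarises the results and their limits. The signature is mostly plus, and $c=\hbar=k_B=1$.

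\section{Derivation of the solution}\label{solution}

Write $m=D-2\geq2$. The bulk action is
\begin{align}
 I=\frac{1}{16\pi G}\int\dif^Dx\sqrt{-g}\Big(R-\frac12(\partial\psi)^2-\frac14\sum_{i=1}^N\e^{-2a_i\psi}F_i^2-\Vc\Big),\qquad
 \Vc=\sum_{j=1}^M2\Lambda_j\e^{2b_j\psi},
\end{align}
where $F_i=\dif A_i$. Its equations of motion are
\begin{subequations}\label{eom}
\begin{align}
 R_{\alpha\beta}&=\frac12\partial_\alpha\psi\,\partial_\beta\psi+\frac{\Vc}{m}g_{\alpha\beta}
 +\sum_i\e^{-2a_i\psi}\Big(\frac12F_{i\,\alpha\sigma}F_{i\,\beta}{}^{\sigma}-\frac{F_i^2}{4m}g_{\alpha\beta}\Big),\label{Ein}\\
 \Box\psi&=\frac{\dif\Vc}{\dif\psi}-\frac12\sum_ia_i\e^{-2a_i\psi}F_i^2,\qquad\qquad
 \dif\big(\e^{-2a_i\psi}\,{*F_i}\big)=0 .
\end{align}
\end{subequations}
For a constant $n>0$ we take the ansatz
\begin{align}
\begin{split}
 \dif s^2&=-r^2H(v,r,y)\,\dif v^2+2r^n\,\dif v\,\dif r+r^2\gamma_{ab}(v,y)\,\dif y^a\dif y^b,\\
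 A_i&=\chi_i(v,r,y)\,\dif v,\qquad \psi=-\delta\ln r,\qquad \delta=\sqrt{2mn}.
\end{split}\label{ansatz}
\end{align}
The coordinates $v$ and $r>0$ range over intervals, and $y$ lies in a closed connected $m$-manifold $\Sigma$. The functions $H$, $\chi_i$ and the Riemannian metrics $\gamma$ are smooth but otherwise arbitrary. An additive constant in $\psi$ can be absorbed by rescaling $r$, $v$ and $\gamma$. If $H$ and $\chi_i$ depend only on $r$ and $\gamma$ is a fixed space of constant curvature, the substitution $\dif v=\dif t+r^n\dif r/f$ with $f=r^2H$ returns the ansatz of \cite{Lim}.

It is convenient to label the matter fields by a \emph{weight} $\nu$. The $j$-th potential has weight $b_j\delta$, and the $i$-th gauge field has weight $m+a_i\delta$. From now on $\Lambda_\nu$ denotes the total strength of the potentials of weight $\nu$, and it is zero if there are none. Gauge fields of weight $m+n$ are those of Reissner--Nordstr\"om type in \cite{Lim}, and there may be any number of them. We assume that the remaining gauge fields have distinct couplings. We also set
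\begin{align}
 p_\nu=m+1+n-2\nu,\qquad [r]_p=\frac{r^p}{p}\quad(p\neq0),\qquad [r]_0=\ln r .
\end{align}
The outcome of the following calculation is collected in Theorem~\ref{main}.

\paragraph{Curvature.}
Define $\rho$ by $\dif\rho=r^{n-2}\dif r$ and put $s=r^{1-n}$. A prime denotes $\partial_\rho=s\,r\partial_r$ and a dot denotes $\partial_v$. The symbols $\nabla$, $\Delta$, $\Rc_{ab}$ and $\Rc$ refer to $\gamma$, and
\begin{align}
 K_{ab}=\tfrac12\dot\gamma_{ab},\qquad \theta=\gamma^{ab}K_{ab}.
\end{align}
The metric is $g=r^2\hat g$ with $\hat g=-H\dif v^2+2\dif v\,\dif\rho+\gamma$. Apart from those of $\gamma$, the non-zero Christoffel symbols of $\hat g$ are
\begin{gather*}
 \hat\Gamma^v_{vv}=-\hat\Gamma^\rho_{v\rho}=\tfrac12H',\qquad
 \hat\Gamma^\rho_{vv}=\tfrac12(HH'-\dot H),\qquad
 \hat\Gamma^\rho_{va}=-\tfrac12\nabla_aH,\\
 \hat\Gamma^\rho_{ab}=-K_{ab},\qquad \hat\Gamma^a_{vv}=\tfrac12\nabla^aH,\qquad \hat\Gamma^a_{vb}=K^a{}_b .
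\end{gather*}
They give $\hat R_{\rho\rho}=\hat R_{\rho a}=0$, $\hat R_{ab}=\Rc_{ab}$, $\hat R_{v\rho}=-\frac12H''$, and
\begin{align*}
 \hat R_{va}=-\tfrac12\nabla_aH'+\nabla^bK_{ab}-\nabla_a\theta,\qquad
 \hat R_{vv}=\tfrac12(HH''+\Delta H+\theta H')-\dot\theta-|K|^2 .
\end{align*}
The conformal transformation law of the Ricci tensor then yields
\begin{align}
 R_{\alpha\beta}-\tfrac12\partial_\alpha\psi\,\partial_\beta\psi&=\hat R_{\alpha\beta}+ms\,\hat\Gamma^\rho_{\alpha\beta}-\Theta\,\hat g_{\alpha\beta},\label{conf}\\
 \Theta\equiv r^2\Box\ln r&=s(H'+\theta)+(m+1-n)s^2H.\label{Theta}
\end{align}
The terms in $\dif\rho^2$ have cancelled because $\delta^2=2mn$.

\paragraph{Maxwell equations.}
For a gauge field of weight $\nu$, let $w=r^{m-2}\e^{-2a\psi}=r^{2\nu-m-2}$. Its equations are
\begin{align*}
 (w\chi')'=0,\qquad (w\nabla\chi)'=0,\qquad (\partial_v+\theta)(w\chi')+w\Delta\chi=0 .
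\end{align*}
By the first, $w\chi'=\lambda_\nu(v,y)$ is independent of $r$, so
\begin{align}
 \chi=\lambda_\nu[r]_{p_\nu}+C(v,y).\label{chi}
\end{align}
The second says that $J=w\nabla\chi$ is independent of $r$. Written out, the second and third equations are
\begin{align}
 \nabla\lambda_\nu&=(m+2-2\nu)\,s\,J,\label{M2}\\
 \dot\lambda_\nu+\theta\lambda_\nu+w\Delta\chi&=0.\label{M3}
\end{align}
We put $\lambda_\nu=0$ if no gauge field has weight $\nu$. The charge densities of weight $m+n$ form a vector $q$, and $\lambda_{m+n}^2$ stands for $q^2=\sum_i q_i^2$.

\paragraph{Dilaton equation.}
Define
\begin{align}
 \Theta_\nu=\frac{(m-\nu)\lambda_\nu^2-4\nu\Lambda_\nu}{2mn},\qquad
 P_\nu=\frac{(m+n-\nu)\lambda_\nu^2+4(n-\nu)\Lambda_\nu}{2mn}.\label{TP}
\end{align}
These satisfy
\begin{align}
 P_\nu=\Theta_\nu+\frac{4\Lambda_\nu+\lambda_\nu^2}{2m},\qquad 2(n-\nu)\Theta_\nu+2\nu P_\nu=\lambda_\nu^2.\label{id}
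\end{align}
Since $\e^{-2a\psi}F^2=-2\lambda_\nu^2r^{-2\nu}$, the dilaton equation is $\Theta=\sum_\nu\Theta_\nu r^{2-2\nu}$. By \eqref{Theta} this is a first-order linear equation for $H$. Its general solution is
\begin{align}
 H=r^{n-1-m}\Big(\sum_\nu\Theta_\nu[r]_{p_\nu}-\mu(v,y)\Big)-\frac{\theta}{m}\,r^{n-1}.\label{H}
\end{align}

\paragraph{Einstein equations.}
Let $P=\sum_\nu P_\nu r^{2-2\nu}$ and $S_{\alpha\beta}=\hat g^{\sigma\tau}F_{\alpha\sigma}F_{\beta\tau}$. By \eqref{conf} and \eqref{id}, Eq.~\eqref{Ein} becomes
\begin{align*}
 \hat R_{\alpha\beta}+ms\,\hat\Gamma^\rho_{\alpha\beta}=P\hat g_{\alpha\beta}+\tfrac12r^{-m}\sum wS_{\alpha\beta},
\end{align*}
where an unlabelled sum runs over the gauge fields. The non-zero components of $S$ are $S_{v\rho}=-\chi'^2$, $S_{va}=-\chi'\nabla_a\chi$ and $S_{vv}=H\chi'^2+|\nabla\chi|^2$. The $\rho\rho$ and $\rho a$ equations are therefore trivial. The $ab$, $va$, $vv$ and $v\rho$ equations are, in this order,
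\begin{align}
 \Rc_{ab}-msK_{ab}&=P\gamma_{ab},\label{Eab}\\
 \nabla_a(H'+msH+2\theta)-2\nabla^bK_{ab}&=r^{-m}\sum\lambda\nabla_a\chi,\label{Eva}\\
 \Delta H+\theta H'-ms\dot H-2\dot\theta-2|K|^2&=r^{-m}\sum w|\nabla\chi|^2,\label{Evv}\\
 H''+msH'&=\sum_\nu\lambda_\nu^2r^{2-2\nu}-2P.\label{Evr}
\end{align}
In \eqref{Evv} we have added $H$ times the $v\rho$ equation to the $vv$ equation.

The last equation is redundant. Indeed, \eqref{H} gives
\begin{align*}
 H''+msH'=\sum_\nu2(n-\nu)\Theta_\nu r^{2-2\nu}+(1-n)s\theta .
\end{align*}
By \eqref{id}, Eq.~\eqref{Evr} is then $r\partial_r(P+s\theta)=0$, which follows from the trace of \eqref{Eab}. Thus, given \eqref{chi} and \eqref{H}, the field equations are equivalent to \eqref{M2}, \eqref{M3} and \eqref{Eab}--\eqref{Evv}. Their solutions depend on whether $s$ is constant.

\paragraph{The case $n\neq1$.}
Here $s$ depends on $r$ while $J$ and $\lambda_\nu$ do not, so \eqref{M2} forces $\nabla\lambda_\nu=0$. Let a star denote the weight $\nu_*=(n+1)/2$, which differs from $1$, $n$ and $m+n$. Separating the powers of $r$ in \eqref{Eab} gives
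\begin{align}
 \Rc_{ab}=P_1\gamma_{ab},\qquad mK_{ab}=-P_*\gamma_{ab},\qquad P_\nu=0\quad(\nu\neq1,\nu_*).\label{sep}
\end{align}
Hence $\theta=-P_*$ depends only on $v$, and $\gamma=a(v)^2\gamma^0(y)$ with $\theta=m\dot a/a$.

Integrating \eqref{M3} over $\Sigma$ gives $\dot\lambda_\nu=-\theta\lambda_\nu$, so that $\lambda_\nu=c_\nu a^{-m}$ with constants $c_\nu$. What remains of \eqref{M3} is $\Delta C=0$. Thus $C=C(v)$ is pure gauge, and \eqref{M2} holds with $J=0$. Eq.~\eqref{Eva} reduces to
\begin{align}
 (n-1)\nabla_a\mu=0,\label{rigid}
\end{align}
so $\mu=\mu(v)$. Only \eqref{Evv} is left, and it reads
\begin{align}
 s\,(\theta\,r\partial_r-m\partial_v)H=2\dot\theta+\frac{2\theta^2}{m}.\label{vv1}
\end{align}
If $a$ is constant, this says that $\mu$ is constant, and the solution is static.

Suppose that $a$ is not constant. In each condition $P_\nu=0$ the two terms of \eqref{TP} must then vanish separately. Also $a^2P_1$, the Einstein constant of $\gamma^0$, is a linear combination of $a^{2-2m}$ and $a^2$. It is constant only if $c_1=\Lambda_1=0$. Therefore $\gamma^0$ is Ricci-flat, and only $\Lambda_n$, $\Lambda_*$, $c_*$ and $c_{m+n}$ can be non-zero. The relation $\theta=-P_*$ becomes the linear equation
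\begin{align}
 mn\frac{\dif}{\dif v}a^{2m}=-2(n-1)\Lambda_*a^{2m}-\tfrac12(2m+n-1)c_*^2.\label{scale}
\end{align}

By \eqref{id}, the term of \eqref{H} proportional to $r^{n-1}$ has coefficient $(\lambda_*^2+2\theta)/[m(n-1)]$. Substituted alone into \eqref{vv1}, this term gives $2mn\dot\theta=(2m+n-1)\theta\lambda_*^2$. That equation is the $v$-derivative of $\theta=-P_*$, so it holds. The rest of $H$ must then be annihilated by $\theta\,r\partial_r-m\partial_v$, which means that it is a function of $x=a(v)r$. This fixes $\mu(v)$ up to a constant $\mu_0$, and
\begin{align}
 H=\frac{\lambda_*^2+2\theta}{m(n-1)}r^{n-1}-x^{n-1-m}\Big(\frac{2\Lambda_n}{m}[x]_{m+1-n}+\mu_0\Big)+\frac{c_{m+n}^2\,x^{-2m}}{2m(m+n-1)}.\label{HII}
\end{align}

\paragraph{The case $n=1$.}
Now $s=1$, $p_\nu=m+2-2\nu$ and $w=r^{-p_\nu}$. Eq.~\eqref{Eab} is equivalent to $P_\nu=0$ for $\nu\neq1$, together with
\begin{align}
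 m\dot\gamma_{ab}=2\Rc_{ab}-\lambda_1^2\gamma_{ab},\qquad\text{whence}\qquad \theta=\frac{\Rc}{m}-\frac{\lambda_1^2}{2}.\label{flow}
\end{align}
For $\nu\neq1,m+1$ the condition $P_\nu=0$ fixes $\lambda_\nu^2$ in terms of $\Lambda_\nu$. These charges are therefore constants, and we call them \emph{locked}. The condition $P_{m+1}=0$ says only that $\Lambda_{m+1}=0$.

If $p_\nu\neq0$, Eq.~\eqref{M2} is equivalent to $\nabla C=0$, so $C$ can be gauged away. Since $p_1=m$ and $p_{m+1}=-m$, Eq.~\eqref{M3} for the unlocked fields becomes
\begin{align}
 m(\partial_v+\theta)\lambda_1=-\Delta\lambda_1,\qquad m(\partial_v+\theta)q=\Delta q.\label{charges}
\end{align}
Using \eqref{id}, we can write \eqref{H} as
\begin{align}
 H=B+h(r)-\frac{\mu}{r^m}+\frac{q^2}{2m^2r^{2m}},\qquad
 h(r)=\sum_{\nu\ \mathrm{locked}}\frac{\lambda_\nu^2\,[r]_{p_\nu}}{(p_\nu-m)\,r^m},\label{H1}
\end{align}
where $B=(\Theta_1-\theta)/m$ satisfies
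\begin{align}
 m^2B=\tfrac12(2m-1)\lambda_1^2-\Rc-2\Lambda_1,\qquad m(mB+2\theta)=\Rc-\tfrac12\lambda_1^2-2\Lambda_1.\label{B}
\end{align}

Consider \eqref{Eva}, which contains the powers $r^0$, $r^{-2m}$ and $r^{-m}$. By \eqref{flow} and the contracted Bianchi identity,
\begin{align}
 2m\nabla^bK_{ab}=\nabla_a(\Rc-\lambda_1^2).\label{Bianchi}
\end{align}
With \eqref{B}, this shows that both sides of \eqref{Eva} equal $\lambda_1\nabla_a\lambda_1/m$ at order $r^0$. At order $r^{-2m}$ both sides equal $-q\cdot\nabla_aq/m$. At order $r^{-m}$ the left side vanishes identically, so there is no constraint on $\nabla\mu$. This is the essential difference from \eqref{rigid}.

The right side at order $r^{-m}$ is $\lambda_\nu\nabla_aC$ for the locked field with $p_\nu=0$, if there is one. If its charge is non-zero, this gives $\nabla C=0$. If its charge is zero, \eqref{M3} gives $\Delta C=0$ and again $\nabla C=0$. So every $C$ is pure gauge, and the Maxwell equations of the locked fields reduce to
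\begin{align}
 \theta\lambda_\nu=0\qquad(\nu\ \text{locked}).\label{lock}
\end{align}

Now consider \eqref{Evv}. Its right side is $(|\nabla\lambda_1|^2+r^{-2m}|\nabla q|^2)/m^2$. The function $h$ enters only through $\theta h'$, which vanishes by \eqref{lock}. The orders $r^{-m}$, $r^{-2m}$ and $r^0$ give
\begin{align}
 m(\partial_v+\theta)\mu&=\Delta\mu,\label{mass}\\
 (\Delta-2m\theta-m\partial_v)\,q^2&=2|\nabla q|^2,\label{q2}\\
 \partial_v(mB+2\theta)&=\Delta B-2|K|^2-\frac{|\nabla\lambda_1|^2}{m^2}.\label{zero}
\end{align}
Eq.~\eqref{q2} follows from \eqref{charges}. To check \eqref{zero}, use the standard variation formula $\dot\Rc=2\nabla^a\nabla^bK_{ab}-2\Delta\theta-2\Rc^{ab}K_{ab}$. With \eqref{flow}, \eqref{Bianchi} and \eqref{charges} we find
\begin{align*}
 \dot\Rc&=\frac1m\Delta\big[(m-1)\lambda_1^2-\Rc\big]-2m|K|^2-\theta\lambda_1^2,\\
 \partial_v(\lambda_1^2)&=-\frac1m\Delta(\lambda_1^2)+\frac2m|\nabla\lambda_1|^2-2\theta\lambda_1^2 .
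\end{align*}
By \eqref{B}, the first line minus half of the second is $m$ times \eqref{zero}. Hence \eqref{mass} is the only new condition.

If all locked charges vanish, \eqref{lock} is empty and the calculation is complete. Otherwise $\theta\equiv0$. The volume form is then independent of $v$, and $\Rc=m\lambda_1^2/2$, so \eqref{B} gives $m^2B=\frac12(m-1)\lambda_1^2-2\Lambda_1$. By \eqref{charges}, $\frac{\dif}{\dif v}\int_\Sigma\lambda_1^2=\frac2m\int_\Sigma|\nabla\lambda_1|^2$. The integral of \eqref{zero} over $\Sigma$ therefore becomes
\begin{align}
 \int_\Sigma\big(|\nabla\lambda_1|^2+2m|K|^2\big)=0 .
\end{align}
Thus $\lambda_1$ is constant and $\gamma$ is a fixed Einstein metric. The functions $\mu$ and $q$ remain subject only to their heat equations.

\paragraph{The result.}
Every component of \eqref{eom} has now been imposed, and we have proved the following.

\begin{theorem}\label{main}
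Let $D\geq4$, let $M$ and $N$ be arbitrary, and suppose that the gauge fields of weight other than $m+n$ have distinct couplings. The fields \eqref{ansatz} solve \eqref{eom} if and only if $\chi=\lambda_\nu[r]_{p_\nu}$ up to gauge transformations, $H$ is given by \eqref{H}, and one of the following holds.
\begin{enumerate}
\item[\textup{I.}] \textbf{Static solutions, any $n$.} The metric $\gamma$ is independent of $v$, the quantities $\mu$ and $\lambda_\nu$ are constants, and
\begin{align}
 \Rc_{ab}=P_1\gamma_{ab},\qquad (m+n-\nu)\lambda_\nu^2+4(n-\nu)\Lambda_\nu=0\quad\text{for all }\nu\neq1.\label{static}
\end{align}
\item[\textup{II.}] \textbf{Expanding or contracting solutions, $n\neq1$.} Here $\gamma=a(v)^2\gamma^0$ with $\gamma^0$ Ricci-flat, and $\lambda_\nu=c_\nu a^{-m}$. Only $\Lambda_n$, $\Lambda_*$, $c_*$ and $c_{m+n}$ may be non-zero. The function $a$ solves \eqref{scale}, and $H$ takes the form \eqref{HII}.
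\item[\textup{III.}] \textbf{Diffusive solutions, $n=1$.} Everything is as in family \textup{I}, except that $\mu(v,y)$ and $q_i(v,y)$ are arbitrary solutions of
\begin{align}
 m\,\partial_v\mu=\Delta\mu,\qquad m\,\partial_vq_i=\Delta q_i.\label{heat}
\end{align}
\item[\textup{IV.}] \textbf{Ricci-flow solutions, $n=1$.} Among the potentials and charges, only $\Lambda_1$, $\lambda_1$ and $q$ may be non-zero. The data $(\gamma,\lambda_1,q,\mu)$ solve \eqref{flow}, \eqref{charges} and \eqref{mass}.
\end{enumerate}
\end{theorem}

Compactness of $\Sigma$ and distinctness of the couplings were used only to exclude further solutions. In particular, the four families also solve \eqref{eom} when $\Sigma$ is not compact.

Earlier solutions are located in this list as follows.
\begin{itemize}
\item \textbf{The black hole of \cite{Lim}.} This is family I with $\gamma$ of constant curvature $k$, so that $P_1=(m-1)k$. Eqs.~\eqref{id} and \eqref{H} give
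\begin{align*}
 f=\frac{(m-1)^2k-2\Lambda_1}{(m+n-1)^2}r^{2n}-\frac{\mu}{r^{m-1-n}}-\frac{2\Lambda_n\,r^2}{m(m+1-n)}
 +\sum_{\nu\neq1,n}\frac{\lambda_\nu^2\,r^{2+2n-2\nu}}{2(n-\nu)p_\nu},
\end{align*}
where the third term is omitted if $n=1$. This includes the Lifshitz and dilaton black holes recovered in \cite{Lim}. Family I itself adds only minor cases, such as general Einstein horizons and the logarithmic terms at $p_\nu=0$.

\item \textbf{The G\"uven--Y\"or\"uk solutions.} For $D=4$, no potential and a single gauge field, family IV corresponds under electric--magnetic duality to the subcase in Eqs.~(4.21)--(4.26) of \cite{GY}.

\item \textbf{Tseytlin's backgrounds.} For $n=1$, $\hat g$ is the string-frame metric. Family IV with $\mu=q=\lambda_1=0$ is the lowest-order form of the solutions in \cite{Tseytlin}.
\end{itemize}

Family II depends on $y$ only through $\gamma^0$. It resembles the dynamical planar solutions of \cite{FanLu}, and special cases of it may be known in other coordinates. The main new content of the theorem is family III with non-zero locked charges, the extension of family IV to black holes in all dimensions, and the completeness of the list.

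\section{Physical and geometrical properties}\label{physical}

We concentrate on family III, for which $H$ is given by \eqref{H1} with constant $B$. Suppose that the smallest weight $\nu$ with $\lambda_\nu\neq0$ is less than $1$. Then $h$ grows like $r^{2-2\nu}$ with a positive coefficient. In the radial coordinate $r^{1-\nu}$, the leading metric at large $r$ is conformal to \eqref{Lif} with $z=2$ and transverse metric $\gamma$. It is of Lifshitz form for $\nu=0$, and it violates hyperscaling otherwise.

As an example, take the constant potential $\Vc=-(m+1)(m+2)/L^2$ and three gauge fields of weights $0$, $1$ and $m+1$. This is the model of \cite{TV} at $z=2$. For $k=0,1$ the solution is
\begin{align}
\begin{split}
 \dif s^2&=-r^2\Big(\frac{r^2}{L^2}+\frac{(m-1)^2k}{m^2}-\frac{\mu(v,y)}{r^m}+\frac{q(v,y)^2}{2m^2r^{2m}}\Big)\dif v^2+2r\,\dif v\,\dif r+r^2\dif\Omega_k^2,\\
 A_1&=\sqrt{\frac{2}{m+2}}\,\frac{r^{m+2}}{L}\dif v,\qquad
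 A_2=\frac{\sqrt{2(m-1)k}}{m}\,r^m\dif v,\qquad
 A_3=-\frac{q(v,y)}{m\,r^m}\dif v,
\end{split}
\end{align}
with $\psi=-\sqrt{2m}\ln r$ and with $\mu$, $q$ obeying \eqref{heat}. Setting $k=q=0$ gives \eqref{simple}.

On a planar horizon, a Fourier mode of $\mu$ or $q$ with wave number $\kappa$ has the frequency
\begin{align}
 \omega=-\frac{\mathrm i\,\kappa^2}{D-2},
\end{align}
at any wavelength and any amplitude. A purely damped scalar mode with $\omega\propto-\mathrm i\kappa^2$ at small $\kappa$ was found numerically for the uncharged brane in \cite{AP}. We have not compared the coefficients.

\paragraph{Absence of symmetry.}
The dependence on $v$ and $y$ is not a coordinate effect. The quantities $r=\e^{-\psi/\delta}$, $H=r^2(\partial\psi)^2/2m$ and $q^2$ are scalars built from the fields, so by \eqref{H1} the same is true of $\mu$. On functions of $(v,y)$ we have $r^2\Box=\Delta+m\partial_v$, and this acts as $2\Delta$ on solutions of \eqref{heat}. Hence every $\Delta^j\mu$ is a scalar invariant. On a flat torus, take
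\begin{align*}
 \mu=\mu_0+\epsilon\sum_{j=1}^m\e^{-j^2v/m}\cos(jy^j)+\epsilon\,\e^{-(m+1)^2v/m}\cos\big((m+1)y^1\big),\qquad\epsilon\neq0.
\end{align*}
The $m+1$ modes have different non-zero eigenvalues, so each is a linear combination of the $\Delta^j\mu$. Together with $r$ they form $D$ invariants that are functionally independent on a dense set. This solution therefore has no continuous symmetry.

\paragraph{Horizon and relaxation.}
The scalar $(\partial\psi)^2$ is unbounded as $r\to0$ wherever $\mu\neq0$. We now show that this singularity stays hidden if it is hidden initially. Take $-\partial_r$ to be future-directed, and assume that
\begin{align}
 \liminf_{r\to\infty}\,\big(B+h(r)\big)>0,\qquad H(0,r_1,y)<0\quad\text{for some $r_1$ and all $y\in\Sigma$}.\label{hyp}
\end{align}
The first condition holds for the asymptotics described above. The second holds whenever the initial $\mu$ is large enough, and it does not require the inhomogeneity to be small. A bar will denote the average over $\Sigma$.

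\begin{proposition}\label{relax}
Any smooth data $\mu$, $q$ at $v=0$ determine a solution in family \textup{III} that is smooth for all $v\geq0$ and $r>0$. On compact ranges of $r$ it converges, with all derivatives, to the static solution with parameters $\bar\mu$, $\bar q$. The difference is $O(\e^{-\eta v/m})$, where $\eta$ is the first positive eigenvalue of $-\Delta$. If \eqref{hyp} holds, there is an event horizon in a fixed shell $r_1\leq r\leq r_2$ for all $v\geq0$.
\end{proposition}

\begin{proof}
Existence and convergence follow by expanding $\mu$ and $q$ in eigenfunctions of $\Delta$. At fixed $r$, Eq.~\eqref{Evv} reads
\begin{align*}
 (m\partial_v-\Delta)H=-\frac{|\nabla q|^2}{m^2r^{2m}}\leq0 .
\end{align*}
By the maximum principle, $H(v,r_1,y)\leq\max_\Sigma H(0,r_1,\cdot)<0$ for all $v\geq0$. A future-directed causal vector is either a positive multiple of $-\partial_r$, or it has $\dif v>0$ and $\dif\rho/\dif v\leq H/2$. In both cases $r$ strictly decreases at $r=r_1$, so no such curve leaves the region $r\leq r_1$.

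The maximum principle also bounds $\mu$ uniformly. Hence $H$ exceeds a positive constant for all $r$ beyond some $r_2$. From there the null curves with $y$ fixed and $\dif\rho/\dif v=H/2$ reach arbitrarily large $r$.
\end{proof}

\paragraph{A Penrose inequality.}
Put $\sigma=r^m$ and define
\begin{align}
 \Mc(\sigma,q)=U(\sigma)+\frac{q^2}{2m^2\sigma},\qquad U(\sigma)=\sigma\big[B+h(\sigma^{1/m})\big],
\end{align}
so that $\sigma H=\Mc(\sigma,q)-\mu$. Thus $\Mc$ is the mass parameter of the static solution with a horizon at $r^m=\sigma$. From \eqref{H1},
\begin{align}
 U_{\sigma\sigma}=\frac1{m^2}\sum_{\nu\ \mathrm{locked}}\lambda_\nu^2\,\sigma^{p_\nu/m-2}\geq0.\label{convex}
\end{align}
Since $q^2/\sigma$ is convex, $\Mc$ is jointly convex in $(\sigma,q)$ for every $M$ and $N$. This leads to an analogue of the inequality studied by Tod \cite{Tod} for vacuum Robinson--Trautman metrics. Let $\Omega$ be the volume of $(\Sigma,\gamma)$.

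\begin{proposition}
In family \textup{III}, consider a smooth cross-section $r=r(y)$ of a hypersurface of constant $v$. If its outgoing null expansion is non-positive, then its area $\mathcal A$ satisfies
\begin{align}
 \bar\mu\geq\Mc(\mathcal A/\Omega,\bar q).\label{Penrose}
\end{align}
Equality requires $r(y)$, $\mu$ and $q$ to be constant on that hypersurface. Under \eqref{hyp}, $\mathcal A$ is at most the horizon area of the final black hole.
\end{proposition}

\begin{proof}
Write the section as $\rho=\ln r=\varphi(y)$ and put $u=\e^{m\varphi/2}$, so that $\mathcal A=\int_\Sigma u^2$. Its outgoing null normal is
\begin{align*}
 \ell=\partial_v+\tfrac12\big(H-|\nabla\varphi|^2\big)\partial_\rho-\nabla^a\varphi\,\partial_a .
\end{align*}
The Christoffel symbols of Sec.~\ref{solution} give the expansion $\theta-\Delta\varphi$ with respect to $\hat g$. The conformal factor adds $m\,\ell(\rho)$. The expansion with respect to $g$ is therefore
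\begin{align}
 \theta+\frac m2H-\frac2m\frac{\Delta u}{u}.\label{expansion}
\end{align}
In family III we have $\theta=0$. Multiplying by $2u^2/m$ and integrating gives
\begin{align*}
 \int_\Sigma\mu\geq\int_\Sigma\Mc(u^2,q)+\frac4{m^2}\int_\Sigma|\nabla u|^2 .
\end{align*}
Jensen's inequality now gives \eqref{Penrose}. In the case of equality $u$ is constant, and then $q$ is constant because $\Mc$ is strictly convex in $q$. The expansion must also vanish, which makes $\mu$ constant. Finally, $\Mc(\sigma,\bar q)>\bar\mu$ outside the horizon of the final solution, and this proves the last claim.
\end{proof}

\paragraph{Family IV.}
Set $\lambda_1=0$ and $\tau=-v/m$. Then \eqref{flow} is the Ricci flow $\partial_\tau\gamma_{ab}=-2\Rc_{ab}$, and \eqref{mass} is Perelman's conjugate heat equation $(\partial_\tau+\Delta-\Rc)\mu=0$ \cite{Perelman}. The charges $q_i$ obey the same equation. Every smooth metric on a closed manifold generates a Ricci flow for a short time \cite{Hamilton}. One may therefore prescribe $\gamma$ freely at one value of $v$, and $\mu$, $q$ freely at a slightly earlier value.

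Eq.~\eqref{expansion} remains valid in this family. Together with \eqref{B}, it shows that a section of vanishing expansion satisfies
\begin{align}
 m^2\int_\Sigma\mu=\int_\Sigma\big(4|\nabla u|^2+\Rc u^2\big)-2\Lambda_1\mathcal A+\int_\Sigma\frac{q^2}{2u^2}.
\end{align}
The first integral on the right is Perelman's $\mathcal F$-functional, evaluated on the area measure of the section.

\section{Thermodynamics}\label{thermo}

\subsection{The thermodynamic variables}

For family III we extend the static mass and charges of \cite{Lim} by the definitions
\begin{align}
 E=\frac{m}{16\pi G}\int_\Sigma\mu,\qquad Q_i=\frac1{16\pi G}\int_\Sigma q_i .
\end{align}
They are conserved by \eqref{heat}, so they equal the mass and charges of the final state.

Assume \eqref{hyp}. At each $(v,y)$ with $v\geq0$, the convex function $\Mc(\cdot,q)-\mu$ is negative at $r_1^m$ and positive for large argument. It therefore has exactly one zero $\sigma=r_+^m$ beyond $r_1^m$, and $\Mc_\sigma>0$ there. In particular $r_+(v,y)$ is smooth. The surface $r=r_+$ is the outermost one on which $\dif\psi$ is null. It is the event horizon in the static case, but in general it is not. On this surface we define a local temperature, local potentials and a total entropy,
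\begin{align}
 T=\frac{H'}{4\pi}=\frac{m\Mc_\sigma}{4\pi}>0,\qquad \Phi_i=\frac{q_i}{m\sigma},\qquad S=\frac1{4G}\int_\Sigma\sigma .
\end{align}
Thus $4GS$ is the area of its section at constant $v$. Differentiating $\mu=\Mc(\sigma,q)$ gives a pointwise first law,
\begin{align}
 \frac{m\,\dif\mu}{16\pi G}=T\,\frac{\dif\sigma}{4G}+\sum_i\Phi_i\,\frac{\dif q_i}{16\pi G}.
\end{align}

\subsection{Entropy production}

Apply $m\partial_v-\Delta$ to $\mu=\Mc(\sigma,q)$ and use \eqref{heat}. The terms that survive are
\begin{align*}
 \Mc_\sigma\,(m\partial_v-\Delta)\sigma=U_{\sigma\sigma}|\nabla\sigma|^2+\sigma\sum_i|\nabla\Phi_i|^2 ,
\end{align*}
where the right side is the Hessian of $\Mc$ evaluated on $(\nabla\sigma,\nabla q)$. Dividing by $\Mc_\sigma$ and integrating, we obtain the exact second law
\begin{align}
 \frac{\dif S}{\dif v}=\frac1{16\pi G}\int_\Sigma\frac1T\Big(U_{\sigma\sigma}|\nabla\sigma|^2+\sigma\sum_i|\nabla\Phi_i|^2\Big)\geq0 .
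\end{align}
The sign follows from \eqref{convex}, and no expansion in gradients or amplitudes has been made. By Proposition~\ref{relax}, $S$ tends to the Bekenstein--Hawking entropy of the final black hole.

\subsection{Canonical ensemble}

We close with the static family at fixed charges. For $M=N=3$, examples with two locally stable branches were found in \cite{Lim}. The number of such branches is bounded independently of $M$ and $N$, as we now show.

At a zero of $H$, Eq.~\eqref{Theta} gives
\begin{align}
 4\pi T=H'=\sum_\nu\Theta_\nu\,r_+^{1+n-2\nu}.
\end{align}
For $\nu\neq1,n$ we have $\Theta_\nu=\lambda_\nu^2/[2(n-\nu)]$ by \eqref{id}. The corresponding coefficient in $4\pi\,\dif T/\dif r_+$ is $\lambda_\nu^2(\nu_*-\nu)/(n-\nu)$, where $\nu_*=(n+1)/2$ as before. Negative coefficients can therefore occur only at $\nu=1$ and in the closed interval between $\nu_*$ and $n$.

Ordered by $\nu$, the coefficients change sign at most four times. By Descartes' rule of signs, which holds for real exponents, $\dif T/\dif r_+$ has at most four positive zeros unless it vanishes identically. Hence there are at most three branches of positive heat capacity, however many potentials and gauge fields are present. For $n=1$ no coefficient is negative, so the final states of family III never have negative heat capacity.

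\section{Conclusion}\label{conclusion}

We have classified the solutions of the form \eqref{ansatz} in EMd theory with $M$ Liouville potentials and $N$ gauge fields. For $n\neq1$ the mass and charge densities are forced to be homogeneous, and the only alternative to the static black hole is the explicit family II. For $n=1$, every static black hole of \cite{Lim} is the equilibrium member of an infinite-dimensional family of exact solutions of the same theory. Within that family we have proved global existence, persistence of the horizon, exponential relaxation, a Penrose inequality and a second law, all for large inhomogeneities.

These statements have definite limits. The classification does not cover magnetic fields tangent to $\Sigma$, rotation, or other dilaton profiles. Proposition~\ref{relax} concerns data within family III, and it is not a stability theorem for general perturbations. As for the static solutions, the dilaton diverges at infinity, and we have defined the energy through the static formula instead of a renormalised boundary stress tensor. Constructing that tensor for family III would identify the boundary process described by \eqref{heat}.

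\end{document}
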